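# Optimal Deterministic Automata for the (F,G)-fragment of LTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Křetínský and Esparza translate the (**F**,**G**)-fragment of LTL into deterministic $\omega$-automata of doubly exponential size. We determine how the size of such automata depends on the alphabet. For every fixed set of $p\ge 2$ atomic propositions, formulae of length $n$ have deterministic parity automata with $2^{O(n^{2^p-2}\log n)}$ states and $2^p+1$ priorities. We prove a matching lower bound, valid for all the usual acceptance conditions. For nesting depth $d$ and $k$ letters we settle the whole range $d,k\ge2$. The worst-case number of states is $2^{\Theta(\binom{d+k-2}{d}\log(2+d/k))}$ with absolute constants, and an explicit recurrence gives the exponent up to a factor $1+o(1)$.

## 1 Introduction

Reactive synthesis and probabilistic model checking rely on deterministic automata, and their cost grows with the size of these automata. For LTL, the classical route builds a nondeterministic Büchi automaton [VW86] and determinizes it [Saf88, Pit06]. Křetínský and Esparza [KE12] showed how to avoid determinization when the only temporal operators are **F** and **G**. From a formula of length $n$ they obtain a Muller or generalized Rabin automaton with $2^{O(2^n)}$ states, and a Rabin automaton with $2^{O(2^n\log n)}$ states and $O(2^n)$ pairs. Later translations handle strict operators [BBKS13] and all of LTL [EKRS17, EKS18], again with doubly exponential bounds. For full LTL, two exponentials are necessary even over a fixed alphabet [KR10].

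For the fragment, however, the known doubly exponential lower bound [AT04] uses a growing number of propositions. The closest results on small alphabets come from two-variable logic. Benedikt, Lenhardt and Worrell [BLW13] build deterministic parity automata from logical types of words, with $2^{2^{O(pd)}}$ states for $p$ propositions and quantifier depth $d$. Weis and Immerman [WI09] show that over a fixed alphabet of $k$ letters, models of length polynomial in $d$ suffice. A bound of the form $2^{n^{O(k)}}$ can be extracted by combining the two, but this gives neither the right exponent nor a lower bound. On the combinatorial side, Karandikar, Kufleitner and Schnoebelen [KKS15] prove that Simon's congruence of order $d$ has index $2^{\Theta(d^{k-1}\log d)}$ for fixed $k$.

In this paper we determine the worst-case size of deterministic automata for the fragment.

- **Length (Theorem 17).** Over a fixed set of $p\geq2$ propositions, which is the setting of [KE12], the worst case is $2^{\Theta(n^{2^p-2}\log n)}$ states. For instance, two propositions give $2^{\Theta(n^2\log n)}$. The number of Rabin pairs drops from $O(2^n)$ to the constant $2^{p-1}$.
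- **Depth (Theorem 13).** For all depths $d\geq2$ and alphabet sizes $k\ge2$, the worst case is $N(d,k)^{1\pm o(1)}$. Here $N(d,k)$ is given by an explicit recurrence and satisfies $\log N(d,k)=\Theta\big(\binom{d+k-2}{d}\log(2+d/k)\big)$.
- **Threshold (Theorem 17).** For formulae with $n$ distinct subformulae, the blow-up reaches $2^{2^{\Omega(n)}}$ exactly when $p\ge\log n-O(1)$.

The design of our automaton follows [BLW13]: it stores the type of the prefix read so far. Acceptance uses the latest appearance record of [GH82]. To count types we cut words where they become rich in letters, as in [KKS15], whose nested separators also appear in Section 7. What we add is an exact decomposition of (**F**,**G**)-types, estimates uniform in $d$ and $k$, and the matching lower bounds on automata.

## 2 Linear Temporal Logic

Let $Ap$ be a finite set of propositions and let $\Sigma\subseteq 2^{Ap}$ be an alphabet with $k$ letters. For a finite or infinite word $w=w[0]w[1]\cdots$, we write $w_i$ for the suffix starting at position $i$ and $\mathrm{alph}(w)$ for the set of its letters. Logarithms are binary.

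**Definition 1 (Syntax and Semantics).** *Formulae are generated by*
$$\varphi::=\mathbf{tt}\mid\mathbf{ff}\mid q\mid\neg q\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathbf F\varphi\mid\mathbf G\varphi\qquad(q\in Ap)$$
*and interpreted on $w\in\Sigma^\omega$. We have $w\models q$ iff $q\in w[0]$. Further, $w\models\mathbf F\varphi$ iff $w_i\models\varphi$ for some $i\ge0$, and $w\models\mathbf G\varphi$ iff $w_i\models\varphi$ for all $i\geq0$.*

We write $\neg\varphi$ for the dual formula. A letter $a$ used as a formula stands for the conjunction of the $|Ap|$ literals describing it. The *length* of a formula is the number of nodes in its syntax tree, its *size* is the number of its distinct subformulae, and its *depth* is the nesting depth of **F** and **G**. Thus depth $\le$ size $\le$ length.

A deterministic *parity* automaton assigns priorities to states and accepts if the largest priority seen infinitely often is even. The *residual* of $\varphi$ after $u\in\Sigma^*$ is $\{w\mid uw\models\varphi\}$. Suppose a deterministic automaton for $\varphi$ decides acceptance from the states or transitions visited infinitely often. Then words leading to the same state have the same residual. Hence the number of residuals is a lower bound for Muller, generalized Rabin, Rabin, Streett and parity automata alike.

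## 3 Deterministic Automaton for the (F,G)-fragment

A state of the automaton in [KE12] is the formula that remains to be satisfied. Our states instead describe the prefix that has been read, to the extent that formulae of depth $d$ can see it.

**Definition 2 (Types).** *For a finite or infinite word $w$, put $\tau_0(w)=\emptyset$ and*
$$\tau_d(w)=\{(w[i],\tau_{d-1}(w_i))\mid i\text{ is a position of }w\}\qquad(d\geq 1).$$
*We call $\tau_d(w)$ the $d$-type of $w$.*

There are finitely many $d$-types, and we may identify $\tau_1(w)$ with $\mathrm{alph}(w)$.

*Example 3.* We have $\tau_2(ab)=\{(a,\{a,b\}),(b,\{b\})\}$. The words $bab$ and $abab$ have a common 2-type, which additionally contains $(b,\{a,b\})$.

The following properties are standard.

**Lemma 4.**

1. *$\tau_d(w)$ determines $\tau_e(w)$ for $e\le d$.*
2. *For finite $u$, the types $\tau_d(u)$ and $\tau_d(w)$ determine $\tau_d(uw)$.*
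3. *For infinite $w$, the letter $w[0]$ and $\tau_d(w)$ determine which formulae of depth at most $d$ hold in $w$.*
4. *For every $d$-type $t$ of an infinite word, there is a formula $\chi_t$ of depth at most $d$ that holds exactly in the infinite words of type $t$.*
5. *If every letter of an infinite word $w$ occurs infinitely often, then $\tau_d(w)$ depends only on $\mathrm{alph}(w)$. Moreover, $\tau_d(a^\omega)=\tau_d(a)$.*

*Proof.* Each part is an induction on $d$ with a trivial base. For (1), apply the hypothesis to the second components of the pairs. For (2), use (1) and
$$\tau_d(uw)=\tau_d(w)\cup\{(u[i],\tau_{d-1}(u_iw))\mid i<|u|\}.\tag{$*$}$$
For (3), the formula $\mathbf F\psi$ holds iff some pair in $\tau_d(w)$ makes $\psi$ true, and $\mathbf G\psi$ holds iff every pair does. For (4), let $a$ range over $\Sigma$ and $s$ over the $(d-1)$-types of infinite words, and take
$$\chi_t=\bigwedge_{(a,s)\in t}\mathbf F(a\wedge\chi_s)\wedge\bigwedge_{(a,s)\notin t}\neg\mathbf F(a\wedge\chi_s).$$
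For (5), all suffixes of $w$ satisfy the assumption with the same alphabet, so $\tau_d(w)=\mathrm{alph}(w)\times\{\tau_{d-1}(w)\}$. Likewise, $\tau_d(a)=\{(a,\tau_{d-1}(a))\}$. □

From now on let $d\ge2$. The alphabets of the nonempty suffixes of a nonempty finite word $u$ form a chain $A_1(u)\subset A_2(u)\subset\dots\subset\mathrm{alph}(u)$. Here $A_j(u)$ consists of the $j$ most recently read letters. This chain can be read off $\tau_d(u)$, so the type already contains a latest appearance record.

**Definition 5.** *The automaton $\mathcal A_d$ over $\Sigma$ has an initial state $\iota$ and the states reachable from it by*
$$\delta(\iota,a)=(a,\tau_d(a),1),\qquad\delta\big((c,\tau_d(u),h),a\big)=(c,\tau_d(ua),h'),$$
*where $h'$ is the least $j$ with $a\in A_j(u)$, and $h'=1$ if $a\notin\mathrm{alph}(u)$.*

This is well defined by Lemma 4(2). Let $N(d,k)$ be the number of $d$-types of finite words over $k$ letters. Then $\mathcal A_d$ has at most $1+k^2(N(d,k)-1)\le k^2N(d,k)$ states.

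## 4 Parity Acceptance Condition

Fix a formula $\varphi$ of depth at most $d$. It influences only the priorities. A state with third component $h$ represents the guess that the $h$ most recent letters are exactly those that will recur.

**Definition 6 (Parity Acceptance).** *Let $(c,t,h)$ be reached by a word $u$, and let $z$ be an infinite word that lists $A_h(u)$ periodically. The priority of the state is the even element of $\{h,h+1\}$ if $uz\models\varphi$, and the odd element otherwise. The priority of $\iota$ is 1.*

By Lemma 4, the priority does not depend on the choice of $u$ and $z$.

*Example 7.* Let $\varphi=\mathbf{FG}a$ and $\Sigma=\{a,b\}$. Once both letters have appeared, repeating $a$ gives priority 2, repeating $b$ gives priority 1, and changing the letter gives priority 3.

### 4.1 Correctness

**Theorem 8.** *With these priorities, $\mathcal A_d$ accepts $w$ iff $w\models\varphi$. It has at most $k^2N(d,k)$ states and priorities in $\{1,\dots,k+1\}$, so it is also a Rabin automaton with $\lceil k/2\rceil$ pairs. It can be built in time polynomial in $N(d,k)$ and the length of $\varphi$.*

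*Proof.* Let $A$ be the set of letters occurring infinitely often in $w$, and let $m=|A|$. For every sufficiently long prefix $u$, we have $A_m(u)=A$ and the rest of $w$ contains only letters of $A$. Hence eventually $h\le m$. The least recently read letter of $A$ keeps this role until it is read again, so $h=m$ infinitely often.

Consider a late prefix $u$ with $h=m$. By Lemma 4(5), the rest of $w$ has the same $d$-type as the word $z$ of Definition 6. By Lemma 4(2,3), $uz\models\varphi$ iff $w\models\varphi$. All these states therefore have the same priority $r\in\{m,m+1\}$, and $r$ is even iff $w\models\varphi$. Late states with $h<m$ have priority at most $m\le r$. So $r$ is the largest priority seen infinitely often.

To build the automaton, explore it breadth-first and represent each state by a shortest word reaching it. The types of two words are compared in polynomial time by computing which of their suffixes have equal $e$-types, for $e=1,\dots,d$ in turn. Each priority requires one evaluation of $\varphi$ on an ultimately periodic word. □

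## 5 Complexity

We now count the types. The key fact is that a type splits into independent parts, one with fewer letters and one with smaller depth.

**Lemma 9 (Decomposition).** *Let $x$ be a finite word and $a\notin\mathrm{alph}(x)$. Let $v$ be a finite word over $\mathrm{alph}(x)\cup\{a\}$ that ends in $a$. For $d\ge1$, the triple $(\tau_{d-1}(v),a,\tau_d(x))$ determines $\tau_d(vx)$. For $d\geq2$, the type $\tau_d(vx)$ also determines the triple.*

*Proof.* Put $A=\mathrm{alph}(x)\cup\{a\}$ and use induction on $d$. For $d=1$, the type of $vx$ is $A$. Let $d\ge2$. By $(*)$,
$$\tau_d(vx)=\tau_d(x)\cup T,\qquad T=\{(v[i],\tau_{d-1}(v_ix))\mid i<|v|\}.$$
Every nonempty suffix $v_i$ satisfies the assumption on $v$. By induction, $\tau_{d-1}(v_ix)$ is a function of $\tau_{d-2}(v_i)$, $a$ and $\tau_{d-1}(x)$. Hence the triple determines $T$.

Conversely, $\tau_d(vx)$ determines $A$, and the second component of each pair determines the alphabet of the corresponding suffix. This alphabet is $A$ for the pairs in $T$ and is smaller for those in $\tau_d(x)$. We thus recover $T$, $\tau_d(x)$ and the missing letter $a$. Finally, $\tau_{d-1}(v_ix)$ determines $\tau_{d-2}(v_i)$, trivially if $d=2$ and by induction otherwise. So $T$ determines $\tau_{d-1}(v)$. □

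Every nonempty finite word has exactly one such factorization $vx$: the part $x$ is the longest suffix that misses a letter of the word.

Let $E(d,k)$ be the number of $d$-types of finite words containing all $k$ letters. Let $P(d,k)$ be the number of $d$-types of finite words over $k$ letters that end in a prescribed letter.

**Proposition 10 (Exact count).** *We have $N(1,k)=2^k$, $P(1,k)=2^{k-1}$ and $E(d,0)=1$. For $d\ge2$ and $k\ge1$,*
$$E(d,k)=k\,P(d-1,k)\,E(d,k-1),\qquad N(d,k)=\sum_{j=0}^k\binom kjE(d,j),\qquad P(d,k)=\frac{N(d,k)-1}{k}.$$

*Proof.* The initial values count alphabets. The first identity counts the triples of Lemma 9, and the second sorts types by their alphabet. The third holds because, for $d\ge2$, the type of a nonempty word determines its last letter. □

In particular, $E(d,k)$ is nondecreasing in $k$. For $d\geq2$ we get $E(d,1)=1$, $E(d,2)=2d$ and $N(d,2)=2d+3$.

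**Table 1.** The first values of $N(d,k)$

| | $d=1$ | $d=2$ | $d=3$ | $d=4$ |
|---|---|---|---|---|
| $k=2$ | 4 | 7 | 9 | 11 |
| $k=3$ | 8 | 64 | 400 | 3 220 |
| $k=4$ | 16 | 1 757 | 665 321 | 2 123 714 261 |

To describe the growth, put
$$b(d,k)=\binom{d+k-2}{d},\qquad B(d,k)=b(d,k)\log(2+d/k).$$

**Proposition 11 (Growth).** *For all $d,k\ge2$,*
$$b(d,k)\le\log E(d,k)\le\log N(d,k)\le B(d,k)+6\,b(d,k).$$
*Moreover, $\log N(d,k)=\Theta(B(d,k))$ with absolute constants, and $\log N(d,k)\sim B(d,k)$ whenever $d/k\to\infty$ or $k/d\to\infty$.*

*Proof.* Consider pairs with $d\ge1$ and $k\geq2$, and call those with $d=1$ or $k=2$ the *boundary*. Off the boundary, each of the functions $b(d,k)$, $b(d,k+1)$, $b(d-1,k)$ satisfies Pascal's rule
$$g(d,k)=g(d,k-1)+g(d-1,k).$$
Their values are $k-1,\ k,\ 1$ for $d=1$, and $1,\ d+1,\ 1$ for $k=2$. If a function satisfies the rule with $\le$, then by induction any linear combination of these three that bounds it from above on the boundary does so everywhere. The same holds with the inequalities reversed.

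*Upper bounds.* Let $d\geq 2$. Words that miss a letter have at most $kN(d,k-1)$ types. The others have at most $k(N(d-1,k)-1)N(d,k-1)$ types by Proposition 10. So $N(d,k)\le kN(d,k-1)N(d-1,k)$. Consequently,
$$m(d,k):=\log\big((k+1)N(d,k)\big)$$
satisfies Pascal's rule with $\le$. For every real $\lambda\ge1$, its boundary values obey
$$m(1,k)=k+\log(k+1)\le4(k-1),\qquad m(d,2)\le\log(6d+9)\le4+\log\lambda+\frac{d+1}\lambda,$$
where we used $\log x\le x$. Hence $m(d,k)\le(4+\log\lambda)\,b(d,k)+b(d,k+1)/\lambda$ everywhere. For a given pair $(d,k)$, choose
$$\lambda=\frac{b(d,k+1)}{b(d,k)}=\frac{d+k-1}{k-1}\le2(2+d/k).$$
This yields $\log N\le B+6b$. In particular $\log N\le7B$, and $\log N\le(1+o(1))B$ as $d/k\to\infty$.

For every $\varepsilon>0$ there is $C_\varepsilon$ with $m(1,k)\le(1+\varepsilon)(k-1)+C_\varepsilon$ and $m(d,2)\le\varepsilon(d+1)+C_\varepsilon$. Therefore
$$m(d,k)\le(1+\varepsilon)\,b(d,k)+\varepsilon\,b(d,k+1)+C_\varepsilon\,b(d-1,k).$$
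As $k/d\to\infty$, we have $b(d,k+1)\sim b(d,k)\sim B(d,k)$ and $b(d-1,k)=o(b(d,k))$. So $\log N\le(1+o(1))B$ in this case too.

*Lower bounds.* Put $e(1,k)=\log(k2^{k-1})$, and $e(d,k)=\log E(d,k)$ for $d\ge2$. By Proposition 10, $e$ satisfies Pascal's rule with $\ge$. On the boundary $e\ge b$, so this holds everywhere. That settles the case $k/d\to\infty$.

Now fix $t\ge2$ and run the same induction on the region $d\ge t$. On its boundary, where $d=t$ or $k=2$, we have $e(d,k)\ge\log E(t,2)=\log(2t)$. Hence
$$e(d,k)\ge b(d-t,k)\log(2t)\ge(1-tk/d)\,b(d,k)\log(2t),$$
since $b(d-t,k)/b(d,k)=\prod_{i=1}^{k-2}\big(1-\frac t{d+i}\big)$. With $x=d/k\to\infty$ and $t=\lceil x/\log x\rceil$, this gives $e\ge(1-o(1))B$. So $e\ge B/2$ once $d/k$ exceeds an absolute constant. Below that constant, $e\ge b=\Omega(B)$. □

**Corollary 12.** *For fixed $k\geq3$, a formula of length $n$ can be translated in time $2^{O(n^{k-2}\log n)}$ into a deterministic parity automaton with at most $k+1$ priorities.*

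Thus, over a fixed set of propositions, games and the model checking of Markov decision processes with (**F**,**G**)-objectives are in EXPTIME, by the usual product constructions. With arbitrarily many propositions, such games are 2EXPTIME-hard [ALM03].

## 6 Optimality for Given Depth

Consider all formulae of depth at most $d$ over $k$ letters. Let $R(d,k)$ be the largest number of residuals among them, and let $S(d,k)$ be the largest number of states of a minimal deterministic parity automaton.

**Theorem 13.** *For $d,k\ge2$ and $d+k\to\infty$,*
$$N(d,k)^{1-o(1)}\le R(d,k)\le S(d,k)\le k^2N(d,k)=N(d,k)^{1+o(1)}.$$
*Consequently, $\log R(d,k)$ and $\log S(d,k)$ are $\Theta\big(\binom{d+k-2}{d}\log(2+d/k)\big)$ for all $d,k\ge2$, with absolute constants. The constant tends to 1 if $d/k\to\infty$ or $k/d\to\infty$.*

For example, $\log S(d,k)\sim d^{k-2}\log d/(k-2)!$ for fixed $k\ge3$, and $\log S(d,k)\sim k^d/d!$ for fixed $d$.

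Having many types does not by itself force a large automaton, because a single formula must tell them apart. We reserve a small final part of the word for a query about the rest.

**Lemma 14 (Selection).** *Let $U\subseteq\Sigma^*$ and $Z\subseteq\Sigma^+$ be finite sets with $\log|U|\le|Z|$. If $(u,z)\mapsto\tau_d(uz)$ is injective on $U\times Z$, then $R(d,k)\ge|U|$.*

*Proof.* Let $\hat z$ be $z$ with its last letter repeated forever. By Lemma 4(2,5), $\tau_d(u\hat z)=\tau_d(uz)$. Choose pairwise distinct subsets $Z_u\subseteq Z$ for $u\in U$, and put
$$\varphi=\bigvee_{u\in U}\ \bigvee_{z\in Z_u}\chi_{\tau_d(u\hat z)}.$$
By injectivity, $u\hat z\models\varphi$ iff $z\in Z_u$. So the words of $U$ have distinct residuals. □

**Proposition 15 (Large alphabets).** *As $k\to\infty$, uniformly in $d\ge2$,*
$$\log R(d,k)\ge\Big(1-O\Big(\frac{\log k}{k}\Big)\Big)\log N(d,k).$$

*Proof.* Write $\Sigma=\{a_1,\dots,a_k\}$, $\Sigma_j=\{a_1,\dots,a_j\}$ and $g=\lceil\sqrt k\rceil$. Let $Z$ contain one word for each $d$-type of finite words with alphabet exactly $\Sigma_g$. For $j>g$, let $V_j$ contain one word of $\Sigma_j^*a_j$ for each $(d-1)$-type of such words. Put $U=V_kV_{k-1}\cdots V_{g+1}$.

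By repeated use of Lemma 9, $\tau_d(v_k\cdots v_{g+1}z)$ determines each $v_j\in V_j$ and $z\in Z$. So the injectivity required by Lemma 14 holds. By Proposition 10,
$$|U|=\prod_{j>g}P(d-1,j)\ge\frac{E(d,k)}{k!\,E(d,g)}\ge\frac{N(d,k)}{2^k\,k!\,E(d,g)}.$$

Next we check that $Z$ is large enough. The number $b(d,g)$ counts the monomials of degree $d$ in $g-1$ variables. Counting those with exactly two variables gives
$$\log|Z|\ge b(d,g)\ge(d-1)\binom{g-1}2=\Omega(dk).$$
On the other hand, $\log|U|\le\log N(d,k)\le7k^d\log(2+d)$, so $\log\log|U|=O(d\log k)$. For large $k$, Lemma 14 therefore gives $R(d,k)\ge|U|$.

It remains to bound the loss. Since $B(d,k)\ge\binom k2$, we have $\log(2^kk!)=O(B(d,k)\log k/k)$. Further,
$$\frac{b(d,g)}{b(d,k)}=\prod_{i=1}^d\frac{g-2+i}{k-2+i}\le\frac{g(g-1)}{k(k-1)}=O(1/k)$$
and $\log(2+d/g)\le(1+\log k)\log(2+d/k)$. So $\log E(d,g)\le7B(d,g)=O(B(d,k)\log k/k)$ as well. The claim follows from $\log N=\Theta(B)$. □

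**Proposition 16 (Fixed alphabets).** *For fixed $k\ge2$ and $d\to\infty$, we have $\log R(d,k)\ge(1-o(1))\log N(d,k)$.*

*Proof.* For $k=2$, take the formula $\mathbf F(a_1\wedge\mathbf F(a_2\wedge\mathbf F(a_1\wedge\cdots)))$ of depth $d$. It says that the alternating word $y$ of length $d$ is a scattered subword. If $i<j<d$, the continuation $\widehat{y_j}$ is accepted after the prefix of $y$ of length $j$, but not after the prefix of length $i$. So there are at least $d$ residuals, while $N(d,2)=2d+3$.

Let $k\ge3$ and $d\ge4$, and fix distinct letters $a,a'$. Choose one representative of each type in the following three families of finite words:

- $X$: the $d$-types of words with alphabet exactly $\Sigma\setminus\{a\}$;
- $Y$: the $(d-1)$-types of words with alphabet exactly $\Sigma\setminus\{a'\}$ that end in $a$;
- $U$: the $(d-2)$-types of words over $\Sigma$ that end in $a'$.

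By Lemma 9, $\tau_d(uyx)$ determines $x$ and $\tau_{d-1}(uy)$, and the latter determines $y$ and $u$. So injectivity holds for $Z=YX$, and
$$|Z|=E(d,k-1)\,E(d-1,k-1)/(k-1).$$
This equals $2d(d-1)$ for $k=3$ and is at least $2^{b(d,3)}=2^{d+1}$ for $k\ge4$. In both cases it eventually exceeds $\log|U|=O(d^{k-2}\log d)$. Hence $R(d,k)\ge|U|=(N(d-2,k)-1)/k$. By Proposition 11, $\log|U|\sim B(d-2,k)\sim B(d,k)\sim\log N(d,k)$. □

*Proof of Theorem 13.* The upper bound is Theorem 8. The factor $k^2$ is negligible because $\log N\ge\binom k2$ and $N\ge 2d+3$.

Let $\varepsilon>0$. Proposition 15 gives $R\ge N^{1-\varepsilon}$ for all $k\ge k_0(\varepsilon)$ and all $d$. For each of the remaining values of $k$, Proposition 16 gives the same bound for all large $d$. So only finitely many pairs are exceptional, and for these $R\ge2$. The last two assertions now follow from Proposition 11. □

## 7 Optimality for Given Length

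The formulae of Lemma 14 are shallow but very long. We now show that short formulae are almost as hard. In this section $|Ap|=p\ge2$, $\Sigma=2^{Ap}$ and $k=2^p$. All upper bounds refer to deterministic parity automata, and all lower bounds to residuals.

**Theorem 17.** *Let $s$ be the worst-case number of states.*

1. *For fixed $p$ and formulae of length at most $n$, we have $s=2^{\Theta(n^{2^p-2}\log n)}$.*
2. *There are absolute constants $c,C>0$ such that, for formulae of size at most $n$ and $n\ge Ck$,*
$$(cn/k)^{k-2}\log(n/k)\le\log s\le(Cn/k)^{k-2}\log(n/k).$$
3. *For formulae of size at most $n$, all $p\geq2$ and all $n$ above an absolute constant,*
$$\log\log s=\Theta\big(\min\{n,\ 2^p\log(2+n/2^p)\}\big).$$

All three lower bounds come from one family of formulae.

**Proposition 18.** *For every $D=2^h$ with $h\ge1$, there is a formula of size $O(kD)$ and length $O(pkD)$ with at least $D^{D^{k-2}}$ residuals. The constants are absolute.*

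*Proof.* Let $\Sigma=\{a_1,\dots,a_k\}$ and $[D]=\{0,\dots,D-1\}$. The prefix of a word will store a table $f:[D]^{k-2}\to[D]$. The suffix will store a query $y=(y_k,\dots,y_2)\in[D]^{k-1}$. The formula will check whether $y_2\le f(y_k,\dots,y_3)$.

*Tables.* For a number $x\in[D]$, viewed as a function without arguments, let $W_2(x)=a_1(a_2a_1)^x$. We call these words *entries*. For $3\le j\le k$ and $f:[D]^{j-2}\to[D]$, let $f_i$ be $f$ with its first argument fixed to $i$, and put
$$W_j(f)=W_{j-1}(f_{D-1})\,a_j\,W_{j-1}(f_{D-2})\,a_j\cdots a_j\,W_{j-1}(f_0).$$
This word uses only $a_1,\dots,a_j$ and ends in $a_1$. A table $f$ is stored as $u_f=a_3W_k(f)$. In $u_f$, every entry is immediately preceded by a letter other than $a_1$ and $a_2$.

A *$j$-move* goes from a position back to the nearest $a_j$, and from there back to the nearest $a_1$. For $j\geq3$ and $i\in[D]$, making $i$ such moves from the end of $W_j(f)$ leads to the end of its block $W_{j-1}(f_i)$. So start at the end of $u_f$ and make $y_j$ many $j$-moves for $j=k,\dots,3$ in turn. We arrive at the end of the entry for $f(y_k,\dots,y_3)$. A further $y_2$ many 2-moves exist and stay inside this entry iff $y_2\le f(y_k,\dots,y_3)$.

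*Queries.* Write $y_j=\sum_{i=1}^hy_{j,i}2^{h-i}$ in binary. Let $C_{2i}$ consist of $a_2$ followed by those $a_j$ with $j\ge3$ and $y_{j,i}=1$. Let $C_{2i-1}$ be $a_2$ if $y_{2,i}=1$, and $a_3$ otherwise. The query is stored as
$$z_y=C_{2h}\,a_1\,C_{2h-1}\,a_1\cdots C_1\,a_1^\omega.$$

Say that a formula *marks* position $x$ of $u_fz_y$ if it holds exactly at positions $0,\dots,x$. If $\psi$ marks $x$, then $\mathbf F(\gamma\wedge\psi)$ marks the last position up to $x$ at which $\gamma$ holds. If there is no such position, or if $\psi$ holds nowhere, then $\mathbf F(\gamma\wedge\psi)$ holds nowhere. Define
$$\beta_0=\mathbf{tt},\qquad\alpha_r=\mathbf F(\neg a_1\wedge\beta_{r-1}),\qquad\beta_r=\mathbf F(a_1\wedge\alpha_r)\qquad(1\le r\le2h).$$
By induction, $\alpha_r$ marks the last position of $C_r$ and $\beta_r$ marks the position just before $C_r$. In particular, $\beta_{2h}$ marks the end of $u_f$. Put
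$$\gamma_{j,i}=\mathbf F(a_j\wedge\alpha_r\wedge\neg\beta_r),$$
where $r=2i$ for $j\ge3$ and $r=2i-1$ for $j=2$. At every position of $u_f$, this formula holds iff $y_{j,i}=1$.

*The formula.* Define the operator
$$M_{j,i}(\psi)=\mathbf F\Big(a_1\wedge\mathbf F\big((a_j\vee\neg\gamma_{j,i})\wedge\psi\big)\Big).$$
Suppose $\psi$ marks a position of $u_f$ carrying $a_1$. Then $M_{j,i}$ moves the mark by one $j$-move if $y_{j,i}=1$, and leaves it in place otherwise. Let $M_j$ be the composition of $2^{h-i}$ copies of $M_{j,i}$ for each $i=1,\dots,h$. It performs exactly $y_j$ moves. Hence
$$\psi=M_3(M_4(\cdots M_k(\beta_{2h})\cdots))$$
marks the end of the queried entry, and $\mathbf F(\neg a_1\wedge\neg a_2\wedge\psi)$ marks the position just before that entry. Finally, put
$$\varphi=\mathbf F\Big(M_2(\psi)\wedge\neg\mathbf F(\neg a_1\wedge\neg a_2\wedge\psi)\Big).$$
Then $u_fz_y\models\varphi$ iff $M_2(\psi)$ marks a position inside the entry, that is, iff $y_2\le f(y_k,\dots,y_3)$. Two distinct tables differ on some query, so the $D^{D^{k-2}}$ words $u_f$ have distinct residuals.

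*Length and size.* A letter has length $O(p)$, so $\gamma_{j,i}$ has length $O(ip)$. The bits tested most often are the cheapest ones, and $M_j$ adds length
$$\sum_{i=1}^h2^{h-i}\,O(ip)=O(pD).$$
Since $\psi$ occurs twice, $\varphi$ has length $O(pkD)$.

For the size, write all letters as left-nested conjunctions in one fixed order of $Ap$. Together they then have $O(k)$ subformulae. The formulae $\alpha_r,\beta_r,\gamma_{j,i}$ contribute $O(kh)$ more, and each of the $(k-1)(D-1)$ operators $M_{j,i}$ contributes $O(1)$. Including duals at most doubles the count. □

*Proof of Theorem 17.* (1) The upper bound is Corollary 12. For the lower bound, take $D=\Theta(n)$ in Proposition 18.

(2) The depth is at most $n$. For $n\ge k\ge4$ we have
$$b(n,k)=\binom{n+k-2}{k-2}\le(4en/k)^{k-2},$$
so Theorem 8 and Proposition 11 give the upper bound. For the lower bound, let $D$ be the largest power of two for which the formula of Proposition 18 has size at most $n$. Then $D=\Omega(n/k)$, and $\log D\ge\frac12\log(n/k)$ if $C$ is large enough.

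(3) Enlarge $C$ so that $C\ge\max\{4,2/c,1/c^2\}$. For $n\ge Ck$, part (2) gives $\log\log s=\Theta(k\log(n/k))$, as claimed.

For $n<Ck$, the claimed value is $\Theta(n)$. A formula of size $n$ has a nondeterministic Büchi automaton with $2^{O(n)}$ states [VW86]. A Büchi automaton with $m$ states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states [Pit06]. This gives the upper bound. For the lower bound, use only $p'<p$ propositions, where $n/(2C)<2^{p'}\le n/C$. We have $p'\geq2$ when $n\ge4C$, and part (2) yields $\log s\ge2^{2^{p'}-2}=2^{\Omega(n)}$. □

By part (3), the blow-up is $2^{2^{\Omega(n)}}$ if and only if $2^p=\Omega(n)$. With a single proposition, $\Theta(n)$ states are sufficient and necessary, by Theorem 8 and the first paragraph of the proof of Proposition 16.

## 8 Discussion on Extensions

The upper bound extends to formulae in which **X** is nested at most $r$ deep, by the look-ahead suggested in [KE12, Section 9]. The operator **X** commutes with all the others and can be pushed down to the literals. The result is an (**F**,**G**)-formula of the same depth, evaluated on the sequence of windows of $r+1$ consecutive letters. Running our automaton on these windows, with a buffer of $r$ letters, takes $2^{O(B(d,k^{r+1}))}$ states. This is singly exponential for fixed $k$ and $r$. We do not claim that this exponent is optimal.

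Two finer questions remain open. The first is the leading constant in Theorem 17(1). The second concerns length, as opposed to size, when $p$ grows with $n$. Proposition 18 then gives the lower bound of Theorem 17(2) only with $n/p$ in place of $n$. This still determines $\log\log s$ up to a constant factor when $2^p\le n/\log^2n$.

## 9 Conclusions

The double exponential in translating the (**F**,**G**)-fragment to deterministic automata is caused by the number of propositions. Over a fixed set of $p\geq2$ propositions the worst case is $2^{\Theta(n^{2^p-2}\log n)}$ states, and a parity condition with a constant number of priorities attains it. For given depth and alphabet, one transition structure serves all formulae. Its size is optimal up to a factor $1+o(1)$ in the exponent on the whole range, even against automata with arbitrary Muller conditions. These are worst-case statements, and on individual formulae the construction of [KE12] can be much smaller.
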